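\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{A finite-field construction of extremal $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is \emph{ab-maximal} if its abelianization is larger than that of each proper subgroup.
Eberhard and Sabatini proved that, for every prime $p$ and every $n\ge160$, some ab-maximal $p$-group $G$ has $|G:G'|=p^n$ and $|G'|=p^{n-3}$.
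Their proof uses high moments of a random variable and a computer calculation.
We give a short elementary proof, valid for all $p$ and all $n\ge12$, in which $G$ is a section of the Heisenberg group over $\F_{p^{n-1}}$.
We also write down $d$-maximal $p$-groups with $|G:G'|=p^n$ and $|G'|=p^{n-2}$ for all $p$ and all $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite $p$-group and let $d(G)$ be the least number of elements that generate it.
The group is \emph{ab-maximal} if all its proper subgroups $H$ satisfy $|H:H'|<|G:G'|$, and \emph{$d$-maximal} if they all satisfy $d(H)<d(G)$.
Both conditions limit the size of the derived subgroup, and Gonz\'alez-S\'anchez--Klopsch~\cite{GK11} and Lisi--Sabatini~\cite{LS24} asked how severely.

Eberhard and Sabatini answered these questions in~\cite{ES25}.
They showed that a nonabelian ab-maximal $p$-group with $|G:G'|=p^n$ has $|G'|\le p^{n-3}$.
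Their main theorem says that this bound is attained for every $p$ when $n\ge160$, and their proof also covers $n\ge12$ when $p\ge13$.
We give a simpler proof, which treats all primes alike.

\begin{theorem}\label{thm:ab}
Let $p$ be a prime and $n\ge12$.
Then some ab-maximal $p$-group $G$ satisfies $|G:G'|=p^n$ and $|G'|=p^{n-3}$.
If $p$ is odd then $G$ can be taken to have exponent $p$.
\end{theorem}

In~\cite{ES25} the commutator map of $G$ is chosen at random, as in the work of Ol'shanskii~\cite{Ols78}.
The difficulty is that the map must have no totally isotropic subspace of dimension $3$, while the expected number of these exceeds $1$.
This is overcome by an inequality for sums of exterior squares, estimates of factorial moments up to the ninth, and Bonferroni inequalities that are evaluated by computer.
That approach also yields a Poisson limit law, since generalized by Methawisal~\cite{Met26}, which we neither use nor reprove.

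Here we fix one alternating map with values in a finite field $K$, and choose only a $2$-dimensional subspace $T\le K$ to factor out.
Subspaces of dimension $3$ are then excluded by the nonvanishing of $p+1$ traces, and larger subspaces are handled by comparing the coefficients of two alternating maps.
A crude count shows that a suitable $T$ exists.

We keep from~\cite{ES25} the reduction to linear algebra and the separation of dimension $3$ from the higher dimensions.
Our map extends $xy^p-x^py$ by one coordinate.
The latter is the commutator map of Higman's groups $A(m,\theta)$, with $\theta$ the Frobenius automorphism~\cite{Hig63}, and of their analogues for odd $p$ (see~\cite{DH21}).
It also underlies the spaces of alternating forms in~\cite{DG75,GQ09}.
Calculation with Frobenius conjugates is classical, and goes back at least to~\cite{Ore33,Hig63}.
The proofs below do not depend on any of these papers.

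The companion result \cite[Theorem~1.2]{ES25} was also obtained probabilistically, with a computer search for some small $2$-groups.
For this one an explicit semidirect product suffices.

\begin{theorem}\label{thm:d}
Let $p$ be a prime and $n\ge2$.
Then some $d$-maximal $p$-group $G$ satisfies $|G:G'|=p^n$ and $|G'|=p^{n-2}$.
\end{theorem}

\section{Two families of $p$-groups}

\subsection{ab-maximal groups}

Let $n\ge12$, $m=n-1$, $K=\F_{p^m}$ and $V=K\oplus\F_p$.
Subspaces, spans and dimensions are over $\F_p$ unless we say otherwise, so $\dim V=n$.
Consider the group
\[
P=\left\{\begin{pmatrix}1&x&z\\0&1&x^p+a\\0&0&1\end{pmatrix}: x,z\in K,\ a\in\F_p\right\}.
\]
Sending a matrix to $(x,a)$ is a homomorphism of $P$ onto $V$.
Its kernel is central, and we identify it with $K$ by means of the entry $z$.
Commutators in $P$ are given by the alternating $\F_p$-bilinear map
\begin{equation}\label{eq:B}
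B\colon V\times V\to K,\qquad B\big((x,a),(y,b)\big)=x(y^p+b)-y(x^p+a).
\end{equation}
If $p$ is odd then $P$ has exponent $p$, because $g^p-1=(g-1)^p=0$ for $g\in P$.
The group in Theorem~\ref{thm:ab} will be $P/T$ for some $2$-dimensional subspace $T\le K$.

\subsection{$d$-maximal groups}

This subsection is independent of the rest of the paper.
For $n=3$ the group below is the example of order $p^4$ in \cite[Section~2.2]{ES25}.
The two conditions in \eqref{eq:N} appear, in linear form, in the proof of \cite[Proposition~4.4]{ES25}.

\begin{proof}[Proof of Theorem~\ref{thm:d}]
Let $A=\gen{a_1}\times\dots\times\gen{a_{n-1}}$, where $a_1$ has order $p$ and the other generators have order $p^2$, and put $a_n=1$.
The endomorphism $a_i\mapsto a_ia_{i+1}^p$ fixes $A^p$ pointwise, so its $p$th power is the identity.
Let $G=A\rtimes\gen g$, where $g$ has order $p$ and acts in this way.
Then $G'=A^p$ has order $p^{n-2}$ and $G/G'$ is elementary abelian of order $p^n$, so $d(G)=n$.

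Suppose that $H\le G$ and $d(H)\ge n$, and let $N=H\cap A$.
As $d(N)\le n-1$, we have $H\not\le A$, so $H$ contains an element of $Ag$ and $N^p[N,g]\le\Phi(H)$.
Since $|H:N|=p$,
\[
p^{n-1}\le|N:N^p[N,g]|\le|N:N^p|=|\Omega_1(N)|\le|\Omega_1(A)|=p^{n-1},
\]
where $\Omega_1$ denotes the subgroup of elements of order dividing $p$.
Hence
\begin{equation}\label{eq:N}
\Omega_1(A)\le N\qquad\text{and}\qquad[N,g]\le N^p.
\end{equation}
In particular $a_1\in N$.
If $a_i\in N$ then $a_{i+1}^p=[a_i,g]\in N^p$, so $a_{i+1}\in N\Omega_1(A)=N$.
Thus $N=A$ and $H=G$.
\end{proof}

\section{Reduction to linear algebra}

For $U\le V$, let $B(U,U)$ be the span of the elements $B(u,v)$ with $u,v\in U$.
Given a $2$-dimensional subspace $T\le K$, say that a proper subspace $U<V$ is \emph{bad for $T$} if
\[
\dim\big(B(U,U)+T\big)<\dim U.
\]
A bad subspace has dimension at least $3$.
The next statement is a case of \cite[Proposition~3.1]{ES25}, and we include its proof.

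\begin{proposition}\label{prop:reduction}
If no subspace is bad for $T$, then $G=P/T$ is ab-maximal, with $|G:G'|=p^n$ and $|G'|=p^{n-3}$.
\end{proposition}

\begin{proof}
The subgroup $W=K/T$ is central of order $p^{n-3}$, and $G/W\cong V$.
Let $H\le G$ have image $U$ in $V$, so that $H'=(B(U,U)+T)/T$.
If $U\ne V$ then $|H'|\ge p^{\dim U-2}$ and $|H|\le p^{\dim U+n-3}$, so $|H:H'|\le p^{n-1}$.
The first of these inequalities, applied to a hyperplane $U$, shows that $B(V,V)+T=K$.
Therefore, if $U=V$ then $H'=W$ and $H=G$.
In particular $G'=W$ and $|G:G'|=p^n$.
\end{proof}

\section{Totally isotropic sections of an explicit alternating map}

By Proposition~\ref{prop:reduction}, Theorem~\ref{thm:ab} follows from the next result.

\begin{proposition}\label{prop:main}
If $m\ge11$ then there is a $2$-dimensional subspace $T\le K$ for which no subspace of $V$ is bad.
\end{proposition}

We need one lemma for dimension $3$ and one for the higher dimensions.
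Let $\Tr\colon K\to\F_p$ be the trace, and put $e=p^2+p+1$.

\begin{lemma}\label{lem:three}
Let $T=\gen{t,t\alpha}$, where $t\in K^\times$ and $\alpha\in K\setminus\F_p$, and put $s=t^p(\alpha^p-\alpha)^{p+1}$.
If some $3$-dimensional subspace is bad for $T$, then
\[
\Tr(s/\ell^e)=0\qquad\text{for some }\ell\in\{1\}\cup(\alpha+\F_p).
\]
\end{lemma}

\begin{proof}
Let $U$ be such a subspace, so $B(U,U)\le T$.
The induced linear map $U\wedge U\to T$ has a nonzero kernel.
Every element of $U\wedge U$ is decomposable, so $B(u,v)=0$ for some independent $u,v\in U$.
After a change of basis in $\gen{u,v}$ we may write $u=(z,0)$ and $v=(\lambda z,b)$, with $z\in K^\times$ and $\lambda\in K$.
The equation $B(u,v)=0$ becomes
\[
b=(\lambda-\lambda^p)z^p.
\]
Since $u$ and $v$ are independent, this forces $\lambda\notin\F_p$ and $b\ne0$.
We can therefore complete a basis of $U$ with a vector $w=(yz,0)$, where $y\in K\setminus\F_p$.
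By \eqref{eq:B},
\[
B(u,w)=\mu\quad\text{and}\quad B(v,w)=\lambda\mu,\qquad\text{where }\mu=z^{p+1}(y^p-y)\ne0.
\]
Hence $\mu,\lambda\mu$ is a basis of $T$.

Write $\sim$ for equality up to a factor in $\F_p^\times$.
Then $\mu\sim t\ell$ for some $\ell\in\{1\}\cup(\alpha+\F_p)$.
The map $(\xi,\eta)\mapsto\xi\eta^p-\xi^p\eta$ is alternating and $\F_p$-bilinear, so its values on our two bases of $T$ satisfy
\[
t^{p+1}(\alpha^p-\alpha)\sim\mu^{p+1}(\lambda^p-\lambda)\sim(t\ell)^{p+1}/z^p.
\]
Thus $\alpha^p-\alpha\sim\ell^{p+1}/z^p$.
As $(p+1)^2-e=p$, we obtain
\[
s/\ell^e\sim(t\ell/z^{p+1})^p\sim(y^p-y)^p,
\]
which has trace zero.
\end{proof}

\begin{lemma}\label{lem:large}
Let $U<V$ be a proper subspace with $\dim U\ge4$ and $\dim B(U,U)<\dim U$. Then
\begin{enumerate}
\item $\dim B(U,U)=\dim U-1$;
\item there are fewer than $2p^m$ such subspaces $U$ of dimension $4$;
\item if $\dim U\ge5$ then $B(U,U)$ lies in a proper subfield of $K$.
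\end{enumerate}
\end{lemma}

\begin{proof}
Regard the coordinate $a$ and the powers $x_i=x^{p^i}$ of the coordinate $x$ as elements of the $K$-vector space $U^*=\Hom_{\F_p}(U,K)$.
For $f,g\in U^*$, let $f\wedge g$ be the map $(u,v)\mapsto f(u)g(v)-f(v)g(u)$.
The pairwise wedges of a basis of $U^*$ form a $K$-basis of the space of alternating $\F_p$-bilinear maps $U\times U\to K$.
On $U\times U$ put
\[
B_i=B^{p^i}=x_i\wedge(x_{i+1}+a)\qquad(i\ge0).
\]
Each $B_i$ is the composite of $B$ with an element of $\Hom_{\F_p}(B(U,U),K)$, so
\begin{equation}\label{eq:span}
\dim_K\gen{B_0,B_1,\dots}_K\le\dim B(U,U)<\dim U.
\end{equation}

Let $U_0\le U$ be the kernel of $a$, and let $h=\dim U_0\ge3$.
Any $h$ consecutive $x_i$ restrict to a basis of $\Hom_{\F_p}(U_0,K)$, because a nonzero polynomial $\sum_{i<h}r_iX^{p^i}$ cannot have $p^h$ roots.
Hence on $U$ we have a relation
\begin{equation}\label{eq:relation}
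x_0=c_1x_1+\dots+c_hx_h+ca\qquad(c_i,c\in K,\ c_h\ne0).
\end{equation}
If $U=U_0$ then $a=0$ and $B_0,\dots,B_{h-1}$ are independent, as $B_i=x_i\wedge x_{i+1}$ and only $B_0$ involves $x_1\wedge x_h$.
This contradicts \eqref{eq:span}.
So $\dim U=h+1$, and $x_1,\dots,x_h,a$ is a basis of $U^*$.

The maps $B_1,\dots,B_{h-1}$ are independent.
Modulo their $K$-span we have $x_i\wedge a\equiv-x_i\wedge x_{i+1}$ for $1\le i<h$, and the quotient has a basis consisting of $x_h\wedge a$ and the $x_i\wedge x_j$ with $1\le i<j\le h$.
Eliminating $x_0$ by \eqref{eq:relation}, and $x_{h+1}$ by the $p$th power of \eqref{eq:relation}, gives
\begin{align*}
B_0&\equiv c\,x_1\wedge x_2-\sum_{i=1}^{h-1}c_i\,x_i\wedge x_{i+1}-\sum_{i=2}^{h}c_i\,x_1\wedge x_i+c_h\,x_h\wedge a,\\
c_h^pB_h&=-x_1\wedge x_h+\sum_{i=2}^{h-1}c_{i-1}^p\,x_i\wedge x_h+(c_h-c)^p\,x_h\wedge a.
\end{align*}
The coefficients of $x_1\wedge x_h$ are $-c_h$ and $-1$, so both maps are nonzero in the quotient.
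Now \eqref{eq:span} gives (1), and shows that the two maps are proportional there: $B_0\equiv c_h\cdot c_h^pB_h$.
From the coefficients of $x_1\wedge x_2$ and $x_h\wedge a$ we read off
\begin{equation}\label{eq:c}
c=c_1+c_2,\qquad c_h=1+c.
\end{equation}

\emph{Case $h=3$:}
The coefficient of $x_2\wedge x_3$ gives $c_2=-c_3c_1^p$, so by \eqref{eq:c}
\[
c_3(1+c_1)^p=1+c_1.
\]
This equation has $2p^m-1$ solutions $(c_1,c_3)$, and each determines $c_2$ and $c$.
These coefficients in turn determine $U$, since \eqref{eq:relation} has at most $p^4$ solutions $(x,a)\in V$.
This proves (2).

\emph{Case $h\ge4$:}
The coefficients of $x_2\wedge x_h$, of $x_2\wedge x_3$, and of $x_1\wedge x_i$ for $3\le i<h$ give $c_1=0$, $c_2=0$ and $c_i=0$ respectively.
Then $c=0$ and $c_h=1$ by \eqref{eq:c}.
So for every $(x,a)\in U$ the element $x$ lies in the subfield $L=\{x\in K:x^{p^h}=x\}$, and hence $B(U,U)\le L$.
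As $U\ne V$ we have $h<m$, so $L\ne K$.
This proves (3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We count pairs $(t,\alpha)\in K^\times\times(K\setminus\F_p)$, writing $T=\gen{t,t\alpha}$.
If $U$ is bad for $T$ and $\dim U\ge4$, then $t,t\alpha\in B(U,U)$ by Lemma~\ref{lem:large}(1).
By the rest of that lemma, the number of pairs for which this happens is at most
\begin{equation}\label{eq:upper}
2p^m\cdot p^6+\sum_{1\le d\le m/2}p^{2d}<3p^{m+6}.
\end{equation}

Next, suppose that $1$, $\alpha^{-e}$, $(\alpha+1)^{-e}$ are linearly dependent.
Then $\alpha$ is a root of
\[
r_0X^e(X+1)^e+r_1(X+1)^e+r_2X^e
\]
for some nonzero $(r_0,r_1,r_2)\in\F_p^3$.
Evaluation at $0$ and $-1$ shows that this polynomial is nonzero.
It has degree at most $2e$, and up to scalars there are $e$ triples.
Since $p+2e^2<8p^4\le p^m/4$, the three elements are independent for at least $\frac34p^m$ values of $\alpha\in K\setminus\F_p$.

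Fix one of these values, and recall that the trace form is nondegenerate.
Among the $p^{m-1}$ elements $s\in K$ with $\Tr(s)=1$, each of the $p$ equations
\[
\Tr\big(s/(\alpha+j)^e\big)=0\qquad(j\in\F_p)
\]
has at most $p^{m-2}$ solutions.
By the choice of $\alpha$, the equations with $j=0$ and $j=1$ have $p^{m-3}$ of these solutions in common.
So at least $p^{m-3}$ elements $s$ of trace $1$ satisfy none of the equations.
Each such $s$ equals $t^p(\alpha^p-\alpha)^{p+1}$ for a unique $t\in K^\times$, and then no $3$-dimensional subspace is bad for $T$, by Lemma~\ref{lem:three}.

As $m\ge11$, we have found at least
\[
\tfrac34p^{2m-3}\ge\tfrac34p^{m+8}\ge3p^{m+6}
\]
pairs with no bad subspace of dimension $3$.
By \eqref{eq:upper}, one of them has no bad subspace at all.
\end{proof}

\begin{remark}
If one takes $m=4$ then $\ell^{-e}\sim\ell^{p^3}$, which is linear in $\ell$, so one of the traces in Lemma~\ref{lem:three} always vanishes.
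This is consistent with \cite[Lemma~2.6]{ES25}, by which Theorem~\ref{thm:ab} is false for $n=5$.
\end{remark}

\section{Open problems}

Eberhard and Sabatini expect Theorem~\ref{thm:ab} to hold for all $n\ge6$.
We have not tried to optimize the count above, and as it stands it does not cover $6\le n\le11$.

\begin{question}
Does Proposition~\ref{prop:main} hold for every $p$ and every $m\ge5$?
\end{question}

The choice of $T$ is the only part of the construction that is not explicit.

\begin{question}
Can a suitable subspace $T$ be given by a formula, for every $p$ and all large $m$?
\end{question}

\end{document}
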